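\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathtt{o}}
\newcommand{\ord}{\mathtt{ord}}
\newcommand{\iar}{\mathtt{iar}}
\newcommand{\hole}{[\,]}
\newcommand{\Exp}[2]{\mathbf{exp}_{#1}(#2)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\grm}{\mathcal{G}}

\begin{document}

\title[Long $\beta$-Reduction Sequences: A Short Proof]{A Short Proof that Almost Every Simply Typed $\lambda$-Term Has a Long $\beta$-Reduction Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asada, Kobayashi, Sin'ya and Tsukada proved that, when arities and the number of variables are bounded, almost every simply typed $\lambda$-term of order $k$ has a $\beta$-reduction sequence of $(k-1)$-fold exponential length. We give a short, self-contained proof of their theorem in its full generality. The proof is a double count. A term that avoids a given small subterm can be made to contain it by overwriting any one of many small parts, and the change can be undone from a short record. No decomposition of tree languages, connectivity or periodicity analysis, or generating function is needed. The same count also proves their parameterized infinite monkey theorem for regular tree languages.
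\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Reduction in the simply typed $\lambda$-calculus always terminates, but it may take very many steps. Write $\beta(t)$ for the length of a longest $\beta$-reduction sequence from $t$, and put $\Exp{0}{x}\triangleq x$ and $\Exp{k+1}{x}\triangleq 2^{\Exp{k}{x}}$. Beckmann~\cite{Beckmann} determined the worst case: over terms of order $k$ and size $n$, the largest value of $\beta(t)$ is $\Exp{k}{\Theta(n)}$.

What happens for a \emph{typical} term? Asada, Kobayashi, Sin'ya and Tsukada~\cite{AKST} considered closed terms with fixed bounds on the order, the arity and the number of variables. They showed that, for some $p>0$, the proportion of terms of size $n$ satisfying
\[
\beta(t)\ge \Exp{k-1}{n^p}
\]
tends to $1$, where $k$ is the smaller of the bounds on the order and the arity. The reason is that almost every term contains a prescribed ``explosive'' subterm of logarithmic size.

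The difficulty lies in showing that this subterm is present. In~\cite{AKST}, every tree of a regular tree language is cut into many pieces in such a way that the pieces become independent once the remaining frame is fixed. This takes a calculus of second-order contexts, a proof that the cutting is unaffected by exchanging pieces, a normal form for grammars, and an analysis of their periods. The grammar of $\lambda$-terms must then be shown to be unambiguous, strongly connected and aperiodic.

In this paper we keep the explosive subterm and replace the rest of the argument by two observations. First, independence is unnecessary: it is enough to overwrite \emph{one} piece. If a term did not contain the subterm before the change, then the first copy of the subterm shows where the change was made. Counting the possible changes in two ways therefore gains a factor of almost $n$, which pays for recording the erased piece. Second, the new piece is easy to build. We take a piece of bounded size with the same typing, and bring it to the required size by dummy redexes $(\lambda{*}.u)\,Z$, one of which carries the explosive term as its argument $Z$.

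Section~\ref{sec:results} states the theorem and the counting estimate behind it. The estimate is proved in Section~\ref{sec:monkey} and the theorem in Section~\ref{sec:beta}; these proofs rely on no cited result. Section~\ref{sec:related} reviews related work and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:grammars}, which the main proof does not use, derives the second result of~\cite{AKST}, on regular tree grammars, by the same method.

\section{Main Results}\label{sec:results}

The setting is that of~\cite{AKST}. We write $\#A$ for the cardinality of a set $A$ and $\log$ for the logarithm to base $2$.

\subsection{The Main Result on the Length of $\beta$-Reductions}

\emph{Types} and \emph{terms} are given by
\[
\tau ::= \T\mid \tau_1\to\tau_2,
\qquad
t ::= x\mid \lambda\bar x^{\tau}.t\mid t_1\,t_2,
\qquad
\bar x ::= x\mid *,
\]
where $x$ ranges over the variables $x_1,x_2,\ldots$, and $*$ is a name reserved for binders whose variable is unused. The judgment $\Gamma\vdash t:\tau$ is the usual one, with the convention that $\Gamma$ lists exactly the free variables of $t$. We write $[t]_\alpha$ for the $\alpha$-equivalence class of $t$.

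\begin{defi}[Size, Order and Internal Arity]
The \emph{size} $|t|$ is the number of nodes of the syntax tree of $t$; each variable occurrence, abstraction and application is one node. For $\tau=\tau_1\to\cdots\to\tau_a\to\T$ with $a\ge0$, put
\begin{align*}
\ord(\tau)&\triangleq\max\{0,\ \ord(\tau_1)+1,\ \ldots,\ \ord(\tau_a)+1\},\\
\iar(\tau)&\triangleq\max\{a,\ \iar(\tau_1),\ \ldots,\ \iar(\tau_a)\}.
\end{align*}
\end{defi}

\begin{defi}[Bounded Terms]
Fix integers $\delta,\iota,\xi$. A type $\tau$ is \emph{admissible} if $\ord(\tau)\le\delta$ and $\iar(\tau)\le\iota$. The set $\Lambda(\delta,\iota,\xi)$ consists of the classes $[t]_\alpha$ of closed well-typed terms such that every subterm of $t$ has an admissible type and some member of $[t]_\alpha$ uses at most $\xi$ names other than $*$. Its subset of classes of size $n$ is $\Lambda_n(\delta,\iota,\xi)$.
\end{defi}

The following is the main theorem of~\cite{AKST}.

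\begin{thm}\label{thm:main}
Let $\delta,\iota,\xi\ge2$ and $k=\min\{\delta,\iota\}$. Then, for some real $p>0$,
\[
\lim_{n\to\infty}
\frac{\#\{[t]_\alpha\in\Lambda_n(\delta,\iota,\xi)\mid \beta(t)\ge\Exp{k-1}{n^p}\}}
{\#\Lambda_n(\delta,\iota,\xi)}=1.
\]
\end{thm}

\subsection{An Infinite Monkey Theorem for $\lambda$-Terms}

For a closed term $E$, write $E\preceq t$ if some subterm of $t$ is $\alpha$-equivalent to $E$. This depends only on $[t]_\alpha$. We deduce Theorem~\ref{thm:main} from the following estimate.

\begin{thm}[Infinite Monkey Theorem for $\lambda$-Terms]\label{thm:monkey}
Let $\delta,\iota,\xi\ge2$. The set $\Lambda_n(\delta,\iota,\xi)$ is nonempty for every $n\ge18$. Moreover, there is a constant $\gamma>1$ such that
\[
\frac{\#\{[t]_\alpha\in\Lambda_n(\delta,\iota,\xi)\mid E\not\preceq t\}}
{\#\Lambda_n(\delta,\iota,\xi)}
\le\frac{\gamma^{|E|}}{n}
\]
for every $n\ge18$ and every $E$ of type $\T\to\T$ with $[E]_\alpha\in\Lambda(\delta,\iota,\xi)$.
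\end{thm}

\section{Proof of the Infinite Monkey Theorem for $\lambda$-Terms (Theorem~\ref{thm:monkey})}\label{sec:monkey}

Throughout this section $\delta,\iota,\xi\ge2$ are fixed, and a \emph{constant} depends on these three numbers only.

\subsection{The Word Case and an Outline}

Let $e$ be a word of length $s\ge1$ over a finite alphabet $A$, and let $n\ge s$. Take a word $w\in A^n$ that avoids $e$, choose one of its $n-s+1$ blocks of $s$ consecutive letters, and overwrite the block by $e$. Every occurrence of $e$ in the new word $w'$ meets the block. So the block starts between $0$ and $s-1$ places after the first occurrence of $e$ in $w'$. From $w'$, this offset and the erased letters we recover $w$ and the block. Hence the proportion of words in $A^n$ that avoid $e$ is at most
\[
\frac{s\,(\#A)^s}{n-s+1}.
\]

To repeat this for terms, we need three facts.
\begin{itemize}
\item[(1)] The classes $[t]_\alpha$ can be treated as trees over a finite alphabet (Section~\ref{sec:canonical}).
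\item[(2)] Every large tree has many \emph{windows}, which play the role of blocks (Section~\ref{sec:windows}).
\item[(3)] Every window can be overwritten so as to contain $E$, with no change of size or typing (Section~\ref{sec:overwrite}).
\end{itemize}

A \emph{context} is a tree with one leaf replaced by a hole $\hole$. The hole does not count as a node, and $|P|$ is the number of nodes of the context $P$. Filling the hole is literal, with no renaming, so $|P[u]|=|P|+|u|$.

\subsection{Canonical Terms}\label{sec:canonical}

We name bound variables as in~\cite{AKST}. A term is \emph{canonical} if, in each of its subterms $\lambda\bar x.u$, either $\bar x=*$, or $\bar x$ is free in $u$ and is the first of $x_1,x_2,\ldots$ that is not free in $\lambda\bar x.u$.

A \emph{typing} is a pair $\theta=\langle\Gamma;\tau\rangle$ in which all variables are among $x_1,\ldots,x_\xi$ and all types are admissible. There are finitely many admissible types (by induction on the order), and hence finitely many typings. Let $\LL(\theta)$ be the set of canonical terms $t$ such that $\Gamma\vdash t:\tau$, all names in $t$ are among $x_1,\ldots,x_\xi,*$, and all subterms of $t$ have admissible types. These terms are trees over a fixed finite alphabet. Each occurrence of a subterm in such a term receives a typing from the type derivation. Let $\LL_n$ be the set of closed terms of size $n$ in $\bigcup_\theta\LL(\theta)$.

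\begin{lem}\label{lem:canonical}\leavevmode
\begin{enumerate}
\item The map $t\mapsto[t]_\alpha$ is a bijection from $\LL_n$ to $\Lambda_n(\delta,\iota,\xi)$.
\item If an occurrence with typing $\theta$ in a term of $\LL(\theta')$ is replaced by any term of $\LL(\theta)$, the result is in $\LL(\theta')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) View a closed $\alpha$-class as a tree in which each variable occurrence is linked to its binder, and name the binders from the root downwards. When we reach an abstraction, its free variables are already named, so canonicity forces the name of its binder. That name captures none of those variables. Thus the class has exactly one canonical member.

The number of free variables of a subterm is the number of outer binders linked to it, so it is the same throughout the class. For a class in $\Lambda_n(\delta,\iota,\xi)$ it is therefore at most $\xi$. If $x$ is free in $u$, then $\lambda x.u$ has at most $\xi-1$ free variables, so the forced name is among $x_1,\ldots,x_\xi$. Hence the canonical member lies in $\LL_n$. Conversely, the class of a term of $\LL_n$ lies in $\Lambda_n(\delta,\iota,\xi)$ by definition.

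(2) Going up from the replaced occurrence to the root, each subterm keeps its type, its free variables and their types. The conditions on types and binder names at these nodes depend on nothing else.
\end{proof}

We write $P:\theta\Rightarrow\theta'$ if the context $P$ is obtained from a term of $\LL(\theta')$ by replacing an occurrence with typing $\theta$ by the hole. By Lemma~\ref{lem:canonical}(2), we then have $P[u]\in\LL(\theta')$ for all $u\in\LL(\theta)$.

\subsection{Every Large Tree Has Many Windows}\label{sec:windows}

Fix integers $M\ge1$ and $r\ge2$, and consider trees whose nodes have at most $r$ children. For terms we take $r=2$. A \emph{window} of a tree $T$ is a factorization
\[
T=C[P[U]]\qquad\text{with}\qquad M\le|P|\le rM,
\]
where $C$ and $P$ are contexts and $U$ is a tree. Different windows may overlap.

\begin{lem}\label{lem:windows}
A tree $T$ with $|T|>M$ has at least $\dfrac{|T|+rM}{3rM}$ windows.
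\end{lem}

\begin{proof}
We use induction on $|T|$, noting that a window of a subtree gives a window of $T$. Let $T'$ be a smallest subtree with more than $|T|-M$ nodes. It is not a leaf. Let $U$ be its largest immediate subtree and write $T=P[U]$. The minimality of $T'$ gives $|P|\ge M$.
\begin{itemize}
\item Case $|P|\le rM$. Then $T=P[U]$ is a window at the root. If $|U|\le M$, then $|T|\le2rM$ and this window suffices. Otherwise we add the windows of $U$, for a total of at least
\[
1+\frac{|U|+rM}{3rM}\ge\frac{|T|+rM}{3rM}.
\]

\item Case $|P|>rM$. At most $M-1$ nodes of $P$ lie outside $T'$, and one is the root of $T'$. So the siblings of $U$ have more than $(r-1)M$ nodes in total, and one of them has more than $M$ nodes. Then so does $U$. Let $U_1,\ldots,U_h$, with $h\ge2$, be the immediate subtrees of $T'$ with more than $M$ nodes. At most $M+(r-2)M\le rM$ nodes of $T$ lie outside them. Their windows number at least
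\[
\sum_{i=1}^h\frac{|U_i|+rM}{3rM}\ge\frac{(|T|-rM)+2rM}{3rM}=\frac{|T|+rM}{3rM}.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Every Window Can Hold the Subterm of Interest}\label{sec:overwrite}

Let $E\in\LL(\langle\emptyset;\T\to\T\rangle)$. Call a type $\tau$ \emph{extensible} if $\sigma\to\tau$ is admissible for some $\sigma$.

\begin{lem}[Padding]\label{lem:padding}
For each $s\ge|E|+14$ there is a context $W_s$ of size $s$, with $E$ as a subterm, such that $W_s[u]\in\LL(\langle\Gamma;\tau\rangle)$ whenever $u\in\LL(\langle\Gamma;\tau\rangle)$ and $\tau$ is extensible.
\end{lem}

\begin{proof}
Let $Z$ be one of the closed canonical terms
\[
\lambda x_1^{\T}.x_1,\qquad \lambda{*}^{\T}.\lambda x_1^{\T}.x_1,\qquad E,
\]
and let $\rho$ be its type, which is $\T\to\T$ or $\T\to\T\to\T$. If $\sigma\to\tau$ is admissible, then so is $\rho\to\tau$, since
\[
\ord(\rho\to\tau)\le\max\{2,\ord(\sigma\to\tau)\},\qquad
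\iar(\rho\to\tau)\le\max\{2,\iar(\sigma\to\tau)\}.
\]
Hence, for extensible $\tau$, the context $(\lambda{*}^{\rho}.\hole)\,Z$ maps $\LL(\langle\Gamma;\tau\rangle)$ into itself. The three contexts of this form have sizes $4$, $5$ and $|E|+2$. Every integer from $12$ on is a sum of $4$'s and $5$'s. So we obtain $W_s$ by composing the third context with copies of the first two.
\end{proof}

\begin{lem}[Overwriting]\label{lem:overwrite}
There is a constant $c$, independent of $E$, with the following property. If $P:\theta\Rightarrow\theta'$ and $|P|\ge|E|+c$, then there is a context $Q$ such that $|Q|=|P|$, $E$ is a subterm of $Q$, and $Q[u]\in\LL(\theta')$ for all $u\in\LL(\theta)$.
\end{lem}

\begin{proof}
For each pair $(\theta,\theta')$, fix a context $P_0:\theta\Rightarrow\theta'$ other than $\hole$, if there is one. There are finitely many pairs; let $c$ be $14$ plus the largest size of a chosen context.

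Given $P$, take the context $P_0$ chosen for its pair, and put $s\triangleq|P|-|P_0|\ge|E|+14$. Let $u\in\LL(\theta)$, so that $P_0[u]\in\LL(\theta')$.
\begin{itemize}
\item If $P_0$ is an application, the type $\tau$ of $P_0[u]$ is extensible, because its function part has an admissible type $\sigma\to\tau$. Put $Q\triangleq W_s[P_0]$.
\item If $P_0=\lambda\bar x^{\sigma}.P_1$, the type $\tau$ of $P_1[u]$ is extensible, because $P_0[u]$ has the admissible type $\sigma\to\tau$. Put $Q\triangleq\lambda\bar x^{\sigma}.W_s[P_1]$.
\end{itemize}
In both cases $Q$ does not depend on $u$, has size $|P|$ and contains $E$. Lemmas~\ref{lem:padding} and~\ref{lem:canonical}(2) give $Q[u]\in\LL(\theta')$.
\end{proof}

\subsection{Main Proof}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:monkey}]
By Lemma~\ref{lem:canonical}(1), we may count terms of $\LL_n$ and assume that $E$ is canonical. Lemma~\ref{lem:padding}, applied with $\lambda x_1^{\T}.x_1$ in place of $E$, gives $\lambda x_1^{\T}.W_{n-2}[x_1]\in\LL_n$ for $n\ge18$. So $\LL_n$ is nonempty.

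Put $M\triangleq|E|+c$. Let $\mathcal P$ be the set of triples $(P,\theta,\theta')$ with $P:\theta\Rightarrow\theta'$ and $M\le|P|\le2M$. In prefix notation, $P$ is a word of length at most $2M+1$ over a fixed finite alphabet. Hence $\#\mathcal P\le K^M$ for a constant $K\ge1$. For each triple, fix one context $Q$ as in Lemma~\ref{lem:overwrite}.

Let $\mathcal B_n$ be the set of terms in $\LL_n$ that do not have $E$ as a subterm. Take $t\in\mathcal B_n$ and a window $t=C[P[u]]$. Let $\theta$ and $\theta'$ be the typings of $u$ and $P[u]$ in $t$, let $Q$ be the context fixed for $(P,\theta,\theta')$, and put
\[
t'\triangleq C[Q[u]].
\]
Then $t'\in\LL_n$ by Lemmas~\ref{lem:overwrite} and~\ref{lem:canonical}(2), and $E$ occurs in $t'$.

\emph{Every occurrence of $E$ in $t'$ has its root in $Q$.} Indeed, a subterm rooted in $u$, or in $C$ away from the path to the hole, is also a subterm of $t$. A subterm rooted in $C$ on that path properly contains $Q[u]$, so it is larger than $E$.

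It follows that the root of $Q$ lies $j$ steps above the root of the first occurrence of $E$ in $t'$, in prefix order, for some $0\le j<2M$. We claim that the map
\[
(t,\ \text{a window of }t)\ \longmapsto\ \bigl(t',\ j,\ (P,\theta,\theta')\bigr)
\]
is injective. From $t'$ and $j$ we find the root of $Q$, and hence $C$ and $Q[u]$. The triple determines $Q$, and hence $u$. Since it also contains $P$, we have recovered $t=C[P[u]]$ and the window.

If $n>M$, each $t\in\mathcal B_n$ has at least $n/(6M)$ windows by Lemma~\ref{lem:windows}. Therefore
\[
\#\mathcal B_n\cdot\frac{n}{6M}\le\#\LL_n\cdot2M\cdot K^M,
\qquad\text{that is,}\qquad
\frac{\#\mathcal B_n}{\#\LL_n}\le\frac{12M^2K^M}{n}.
\]
The last inequality is trivial if $n\le M$. Since $M\le(c+1)|E|$, we have $12M^2K^M\le\gamma^{|E|}$ for a constant $\gamma>1$.
\end{proof}

\section{Proof of the Main Theorem on $\lambda$-Calculus}\label{sec:beta}

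Let $\delta,\iota,\xi\ge2$ and $k=\min\{\delta,\iota\}$.

\subsection{Explosive Terms}

We use a slight variant of the explosive terms of~\cite{AKST}, which come from Beckmann~\cite{Beckmann}. Put $\tau^{(0)}\triangleq\T$ and $\tau^{(j+1)}\triangleq\tau^{(j)}\to\tau^{(j)}$, so that $\ord(\tau^{(j)})=\iar(\tau^{(j)})=j$. Define closed terms $F_j$ of type $\tau^{(j)}$ by
\[
F_1\triangleq\lambda x^{\T}.(\lambda x^{\T}.\lambda{*}^{\T}.x)\,x\,x,
\qquad
F_j\triangleq\lambda f^{\tau^{(j-1)}}.\lambda x^{\tau^{(j-2)}}.f\,(f\,x)\quad(j\ge2).
\]
Write $g^N(z)$ for $g\,(g\,(\cdots(g\,z)\cdots))$ with $N$ copies of $g$. For $m\ge1$, put
\[
E_m\triangleq\lambda x^{\T}.\ \bigl(F_k^m(F_{k-1})\bigr)\,F_{k-2}\cdots F_1\,x,
\]
where the list $F_{k-2}\cdots F_1$ is empty if $k=2$.

\begin{lem}\label{lem:explosive}
The term $E_m$ has type $\T\to\T$ and satisfies
\[
[E_m]_\alpha\in\Lambda(\delta,\iota,\xi),\qquad
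|E_m|\le9(m+k),\qquad
\beta(E_m)\ge\Exp{k}{m}.
\]
\end{lem}

\begin{proof}
The term is closed, has type $\T\to\T$, and uses only the names $f$, $x$ and $*$. The type of each subterm is one of $\tau^{(0)},\ldots,\tau^{(k)}$ or $\T\to\T\to\T$, and all of these are admissible. The term is assembled from $m+k$ terms of size at most $8$ by $m+k-1$ applications and one abstraction. This proves the first two displayed claims.

For $j\ge2$ we have $F_j\,h\,z\to_\beta^*h\,(h\,z)$. By induction on $N$, it follows that
\[
\bigl(F_j^N(g)\bigr)\,z\ \to_\beta^*\ g^{2^N}(z)
\]
for all $g$ and $z$ of the appropriate types. Applying this for $j=k,k-1,\ldots,2$ reduces the body of $E_m$ to $F_1^N(x)$ with $N=\Exp{k-1}{m}$.

If $u$ reduces to $x$ in $\ell$ steps, then $F_1\,u$ reduces to $x$ in $2\ell+3$ steps: contract the outer redex, reduce both copies of $u$, and reduce $(\lambda x.\lambda{*}.x)\,x\,x$ in two steps. So $F_1^N(x)$ has a reduction sequence of length $3(2^N-1)\ge2^N=\Exp{k}{m}$.
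\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Theorem~\ref{thm:monkey} and put $p\triangleq1/(18\log\gamma)$. For $n\ge18$, let $m\triangleq\lceil p\log n\rceil$. A reduction of a subterm is a reduction of the whole term. So, by Lemma~\ref{lem:explosive}, $E_m\preceq t$ implies
\[
\beta(t)\ge\Exp{k}{m}=\Exp{k-1}{2^m}\ge\Exp{k-1}{n^p}.
\]
By Theorem~\ref{thm:monkey}, the proportion of classes in $\Lambda_n(\delta,\iota,\xi)$ with $E_m\not\preceq t$ is at most
\[
\frac{\gamma^{9(m+k)}}{n}
\le\frac{\gamma^{9(k+1)}\,n^{9p\log\gamma}}{n}
=\frac{\gamma^{9(k+1)}}{\sqrt n},
\]
which tends to $0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main}, here as in~\cite{AKST}, asserts no rate of convergence. The rate obtained above is polynomial, whereas the longer proof in~\cite{AKST} implicitly gives a stretched exponential one.
\end{rem}

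\section{Related Work}\label{sec:related}

The closest work is that of Asada et al.~\cite{AKST}, whose conference version~\cite{SAKT} has the weaker bound $\Exp{k-2}{n}$. We know of no other proof of Theorem~\ref{thm:main}. From~\cite{AKST} we have taken the plan of finding an explosive subterm of logarithmic size, the canonical names, and the use of finitely many typings. Lemmas~\ref{lem:windows} and~\ref{lem:overwrite} also have counterparts there: a lower bound on the number of pieces in the decomposition, and a proof that each piece can be exchanged for one containing the pattern. Our versions are easier to prove because windows need not form a decomposition, and because padding can be done inside any context other than the hole. The double count of Section~\ref{sec:count} takes the place of the product decomposition.

Modifying a structure locally and counting preimages is an old technique. It underlies the switching method for random graphs (see McKay~\cite{McKay}), and the pattern theorems of Bender, Gao and Richmond~\cite{BGR} for maps and of Madras~\cite{Madras} for lattice clusters, whose prototype is due to Kesten~\cite{Kesten}. Those pattern theorems treat a fixed pattern and compare exponential growth rates. Here the pattern grows with $n$, and we keep the size of the term unchanged so that no estimate of $\#\Lambda_n(\delta,\iota,\xi)$ is required. In the $\lambda$-calculus, David et al.~\cite{David} used size-preserving injections to show that almost all untyped terms, in their size model, are strongly normalizing. Cutting a tree into parts of logarithmic size is also standard in tree contraction and compression; see Ganardi and Lohrey~\cite{GL}.

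Eickmeyer and Schindling~\cite{ES} gave a short proof, by generating functions, of a weaker infinite monkey theorem. It concerns a fixed subtree of an unconstrained labelled binary tree, and so does not yield Theorem~\ref{thm:main}. Cai and Devroye~\cite{CD} determined the size up to which all fringe subtrees appear in a conditioned Galton--Watson tree. Their model has a single type of node, so it does not directly express the typing constraints considered here.

\section{Conclusion}\label{sec:conclusion}

We have reproved the theorem of Asada, Kobayashi, Sin'ya and Tsukada with one injection, supported by a count of windows and a padding construction. The bounds on types and variables serve to make the alphabet and the set of typings finite. The method plants only subterms of size $O(\log n)$, so it does not settle the question raised in~\cite{AKST} of whether $k-1$ can be improved to $k$.

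\appendix

\section{The Parameterized Infinite Monkey Theorem for Regular Tree Languages}\label{sec:grammars}

A \emph{regular tree grammar} $\grm$ has finitely many nonterminals and finitely many rules $N\longrightarrow C[N_1,\ldots,N_h]$, where $C$ is a tree of terminal symbols with $h\ge0$ holes. Let $\LL_n(\grm,N)$ be the set of terminal trees of size $n$ derivable from $N$. Let $\mathcal S(\grm)$ be the set of one-hole terminal contexts $S$ such that $N'\longrightarrow^*S[N]$ for some $N,N'$. The grammar is \emph{strongly connected} if such an $S$ exists for every pair $N,N'$. It is \emph{unambiguous} if no tree has two leftmost derivations from the same nonterminal. We write $S\preceq T$ if $T$ has the form $C[S[U]]$.

\begin{thm}\label{thm:grammar}
Let $\grm$ be unambiguous and strongly connected, and suppose that it generates infinitely many trees. There is $\gamma>1$ such that, for all $S\in\mathcal S(\grm)$, all nonterminals $N$ and all $n\ge1$,
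\[
\#\{T\in\LL_n(\grm,N)\mid S\not\preceq T\}\le\frac{\gamma^{|S|}}{n}\,\#\LL_n(\grm,N).
\]
\end{thm}

This implies \cite[Theorem~2.13]{AKST}. Indeed, let $S_m\in\mathcal S(\grm)$ satisfy $|S_m|\le bm$ for some $b>0$ and all large $m$, and let $0<p<1/(b\log\gamma)$. Then the proportion of trees in $\LL_n(\grm,N)$ that contain $S_{\lceil p\log n\rceil}$ tends to $1$ along those $n$ for which this set is nonempty.

\begin{proof}
If $S=\hole$, the left side is $0$, so assume $|S|\ge1$. All constants below depend only on $\grm$.

\emph{Derivation trees.}
We work with derivation trees, whose nodes are labelled by rules. A derivation context has type $N\Rightarrow N'$ if it starts from $N'$ and its hole awaits a derivation from $N$. The \emph{weight} $w(D)$ of a derivation tree or context $D$ is the number of terminal symbols it produces. By unambiguity, $\LL_n(\grm,N)$ is in bijection with the derivation trees from $N$ of weight $n$.

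Let $a$ be the largest weight of a rule and $\nu$ the number of nonterminals. Then
\begin{equation}\label{eq:weight}
w(D)/a\le|D|<\nu\,(w(D)+1).
\end{equation}
For the upper bound, note that a rule of weight $0$ has the form $N\longrightarrow N'$. Every nonterminal generates a tree, by strong connectivity, so a cycle of such rules would contradict unambiguity. Hence each maximal chain of nodes of weight $0$ has fewer than $\nu$ nodes. It sits directly above the hole or a node of positive weight, which gives the bound.

\emph{Overwriting.}
Fix a derivation context $R_{N,N'}:N\Rightarrow N'$ for each pair $N,N'$. Let $D_S:N_1\Rightarrow N_2$ be a derivation context that produces $S$. Given $P:N\Rightarrow N'$, put
\[
Q_0\triangleq R_{N_2,N'}[D_S[R_{N,N_1}]].
\]
This context has the same type as $P$ and has weight $|S|+O(1)$. The weights of the contexts of type $N\Rightarrow N$ form an additive submonoid $H_N$ of $\mathbb N$. Like every such monoid, it contains all sufficiently large elements of the group $H_N-H_N$. That group contains
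\[
w(P)-w(Q_0)=w(R_{N',N}[P])-w(R_{N',N}[Q_0]).
\]
So there is a constant $c\in\mathbb N$ such that, whenever $w(P)\ge|S|+c$, some $L:N\Rightarrow N$ has weight $w(P)-w(Q_0)$. For each such $P$, fix $Q\triangleq Q_0[L]$. It has the type and weight of $P$, and it contains $D_S$.

\emph{Counting.}
Let $r\ge2$ bound the number of children in derivation trees, and put $M\triangleq\nu(|S|+c+1)$. By~\eqref{eq:weight}, the context $P$ of any window has $w(P)\ge|S|+c$, and each of $P$, $Q$ and $D_S$ has $O(|S|)$ nodes. We may assume $n>aM$, since otherwise the theorem is trivial for large $\gamma$. By~\eqref{eq:weight} and Lemma~\ref{lem:windows}, a derivation tree of weight $n$ then has at least $n/(3arM)$ windows.

Let $D$ derive a tree of size $n$ that avoids $S$. Take a window $D=C[P[U]]$ and put $D'\triangleq C[Q[U]]$. This is a derivation tree of weight $n$ from the same nonterminal. Every occurrence of $D_S$ in $D'$ shares a node with $Q$; otherwise it would lie within $C$ or within $U$, and so occur in $D$. Thus a path of length $O(|S|)$ leads from the root of the first occurrence of $D_S$ to the root of $Q$. We record this path, as a sequence of moves to the parent or to a numbered child, together with $P$. There are $2^{O(|S|)}$ possible records. The labels of $P$ determine its type and hence $Q$. So, as in Section~\ref{sec:count}, $D'$ and the record determine $D$ and the window. Hence
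\[
\#\{T\in\LL_n(\grm,N)\mid S\not\preceq T\}\cdot\frac{n}{3arM}
\le2^{O(|S|)}\,\#\LL_n(\grm,N).
\]
Since $M=O(|S|)$, the theorem follows.
\end{proof}

\end{document}
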